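# Residual intersections of ideals with sliding depth: an elementary proof of Cohen–Macaulayness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hassanzadeh's theorem on the Cohen–Macaulayness of residual intersections without the $G_s$ condition. It uses only the depth lemma and basic properties of the Koszul complex. It needs no hypothesis on the local number of generators of $I/\mathfrak a$, so it answers in full the question of Huneke and Ulrich: in a Cohen–Macaulay local ring, every residual intersection of an ideal with sliding depth is Cohen–Macaulay. The lemma on which the proof rests also yields Hassanzadeh's resolution and his regularity bound.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Cohen–Macaulay ring that is local, or graded and \*local. In the graded case all ideals and sequences are homogeneous. Put $d=\operatorname{ht}\mathfrak m$. Depths are taken at $\mathfrak m$, and $\operatorname{depth}0=\infty$.

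Let $I=(f_1,\dots,f_r)$ have height $g\ge1$, and let $\mathfrak a=(a_1,\dots,a_s)\subseteq I$ with $s\ge g$. Throughout, $J=\mathfrak a:I$ is an *$s$-residual intersection* of $I$, meaning that $J\ne R$ and $\operatorname{ht}J\ge s$.

Write $Z_i(f)$ and $H_i(f)$ for the Koszul cycles and homology. The ideal $I$ satisfies $\mathrm{SD}_k$ if
$$\operatorname{depth}H_i(f)\ge\min\{d-g,\ d-r+i+k\}\quad\text{for all }i.$$
*Sliding depth* is $\mathrm{SD}_0$. It implies (see §2.2) the condition
$$\operatorname{depth}Z_i(f)\ge d-r+i+1\quad\text{for }\max\{0,r-s\}\le i\le r-g.\tag{C}$$
Condition (C) is what [H] calls "$\mathrm{SDC}_1$ at level $\min\{s-g,r-g\}$".

### Previous results

Assume the condition $G_s$ of Artin and Nagata [AN], which bounds the local numbers of generators of $I$. Huneke [Hu] proved that $R/J$ is then Cohen–Macaulay if all $H_i(f)$ are. Herzog, Vasconcelos and Villarreal [HVV] showed that sliding depth suffices for geometric residual intersections, those with $\operatorname{ht}(I+J)>s$. Huneke and Ulrich [HU, Question 5.7] asked whether every residual intersection of an ideal with sliding depth is Cohen–Macaulay, without $G_s$. Hassanzadeh's main theorem is the following.

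**Theorem** ([H, Theorem 2.11]). *Assume (C). There is a Cohen–Macaulay ideal $J'\subseteq J$ of height $s$ that has the same radical as $J$ and agrees with $J$ off $V(I)$. If $I/\mathfrak a$ is cyclic locally in height $s$, then $J'=J$, and $R/J$ is resolved by the complex $\mathcal C_\bullet$ recalled in §3.*

This answers the question for geometric residual intersections. The proof builds $\mathcal C_\bullet$ from an approximation complex, a second Koszul complex and a Čech complex. It then uses several spectral sequences and the acyclicity lemma.

Chardin, Naéliton and Tran [CNT, Theorem 4.5] removed the cyclicity hypothesis under the stronger condition $\mathrm{SD}_1$. They use a family of such complexes with coefficients in the canonical module, together with duality. Bouça and Hassanzadeh [BoH] found generators for the ideal $J'$ defined by $H_0(\mathcal C_\bullet)=R/J'$. Hassanzadeh and Naéliton [HN, Conjecture 5.9] conjectured that $J'=J$ under sliding depth. The Huneke–Ulrich question for sliding depth is recorded as open in [H2], and I know of no later solution.

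### What is new

**Theorem A.** *If (C) holds, in particular if $I$ has sliding depth, then $R/J$ is Cohen–Macaulay and $\operatorname{ht}J=s$.*

**Theorem B.** *If (C) holds, then $\mathcal C_\bullet$ resolves $R/J$.*

Taking $J'=J$ gives every assertion of [H, Theorem 2.11], without the cyclicity hypothesis. Theorems A and B also settle the question and the conjecture above. The next theorem is [H, Theorem 3.6], again without that hypothesis.

**Theorem C.** *Suppose that $R=\bigoplus_{n\ge0}R_n$ with $R_0$ local, and that $I$ satisfies $\mathrm{SD}_1$. Let $\sigma(\mathfrak a)$ be the sum of the degrees of a minimal homogeneous generating set of $\mathfrak a$. Then*
$$\operatorname{reg}(R/J)\le\operatorname{reg}R+\dim R_0+\sigma(\mathfrak a)-(s-g+1)\operatorname{indeg}(I/\mathfrak a)-s.$$

The whole proof of Theorem A is in §2. It uses no auxiliary ideal $J'$, approximation complex, spectral sequence, acyclicity lemma, local cohomology or canonical module. We define modules that interpolate between the Koszul boundaries of $I$ and the ring $R/J$, and pass from $I$ to $\mathfrak a$ by deleting one generator at a time. Sections 3 and 4 are independent applications of the same lemma.

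The argument was suggested by a result of [HN, §5]: if $I$ has sliding depth and $\operatorname{depth}R/I\ge d-s$, then $\mathfrak a$ has sliding depth and $I$ annihilates $H_i(a)$ for $i>0$. We do not use that result. The proofs below rely only on textbook facts.

## 2. Proof of Theorem A

### 2.1. Standard facts

We use the depth lemma for short exact sequences [BH, 1.2.9]. We also use the following consequence of [BH, 1.2.13] for a finitely generated module $M$.

**(D)** If $\operatorname{depth}M\ge d-j$, then every associated prime of $M$ has height at most $j$.

In the graded case, associated primes of graded modules lie in $\mathfrak m$, and Cohen–Macaulayness can be tested at $\mathfrak m$ [BH, 1.5.6, 2.1.27]. So one argument covers both cases.

For a sequence $x=x_1,\dots,x_n$, let $K^\bullet(x)=\bigwedge R^n$ be the Koszul *cochain* complex. Its differential $\partial$ is left multiplication by $\sum x_ie_i$. Write $Z^j(x)$, $B^j(x)$, $H^j(x)$ for its cocycles, coboundaries and cohomology. By self-duality, $Z^j\cong Z_{n-j}$ and $H^j\cong H_{n-j}$. We need three facts from [BH, §1.6].

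**(K1)** The ideal $(x)$ annihilates $H^\bullet(x)$, and $H^j(x)=0$ for $j<\operatorname{ht}(x)$.

**(K2)** For $y\in R$ we have $K^j(x,y)=K^j(x)\oplus e\wedge K^{j-1}(x)$, with
$$\partial(u+e\wedge v)=\partial u+e\wedge(yu-\partial v).$$
The projection $\pi(u+e\wedge v)=u$ gives an exact sequence
$$H^{j-1}(x)\xrightarrow{\ y\ }H^{j-1}(x)\longrightarrow H^j(x,y)\xrightarrow{\ \pi\ }H^j(x).$$

**(K3)** If $y\in(x)$, then $K^\bullet(x,y)\cong K^\bullet(x)\oplus K^{\bullet-1}(x)$ as complexes.

### 2.2. Restating the hypothesis

Condition (C) says that $\operatorname{depth}Z^j(f)\ge d-j+1$ for $g\le j\le\min\{r,s\}$. We use it in the form
$$\operatorname{depth}B^{j+1}(x)\ge d-j\qquad\text{whenever }j\le s\text{ and }(x)=I.\tag{1}$$

To prove (1), first take $x=f$. For $j\ge g$, apply the depth lemma to $B^{j+1}\cong K^j/Z^j$. For $j<g$, use the free resolution $0\to K^0\to\dots\to K^j\to B^{j+1}\to0$ given by (K1).

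For any other $x$ generating $I$, (K3) shows that $K^\bullet(x)$ is a summand of $K^\bullet(x,f)$, which is a direct sum of complexes $K^{\bullet-i}(f)$ with $i\ge0$. Hence
$$\operatorname{depth}B^{j+1}(x)\ge\min_{i\le j}\operatorname{depth}B^{i+1}(f),\tag{2}$$
and (1) follows.

To see that sliding depth implies (C), apply the depth lemma to $H^{j+1}=Z^{j+1}/B^{j+1}$ and $B^{j+2}\cong K^{j+1}/Z^{j+1}$. This gives
$$\operatorname{depth}B^{j+1}\ge\min\{d,\ \operatorname{depth}B^{j+2}+1,\ \operatorname{depth}H^{j+1}+1\}.$$
By descending induction on $j$, the condition $\mathrm{SD}_k$ with $k\in\{0,1\}$ therefore implies
$$\operatorname{depth}B^{j+1}(f)\ge d-j+k\qquad\text{for }j\ge g.\tag{3}$$
Since $B^{j+1}\cong K^j/Z^j$, this implies (C).

### 2.3. The argument

Call a finite sequence $x$ *intermediate* if $\mathfrak a\subseteq(x)\subseteq I$. For such a sequence put
$$W^j(x)=\{z\in Z^j(x): Iz\subseteq B^j(x)\},\qquad Q^j(x)=K^j(x)/W^j(x).$$
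Since $Z^s(a)=K^s(a)=R$ and $B^s(a)=\mathfrak a$, we have
$$W^s(a)=J,\qquad Q^s(a)=R/J.$$
On the other hand, if $IH^j(x)=0$, then $W^j(x)=Z^j(x)$ and $Q^j(x)\cong B^{j+1}(x)$. This applies in particular when $(x)=I$.

**Lemma.** *Let $x$ be intermediate, and suppose that $J$ annihilates no nonzero element of $H^{j-1}(x)$. Then $IH^{j-1}(x)=0$, and for every $y\in I$ there are exact sequences*
$$0\to W^{j-1}(x)\xrightarrow{\ e\wedge\ }W^j(x,y)\xrightarrow{\ \pi\ }W^j(x)\to0,\tag{4}$$
$$0\to Q^{j-1}(x)\longrightarrow Q^j(x,y)\longrightarrow Q^j(x)\to0.\tag{5}$$

*Proof.* By (K1), the ideal $JI\subseteq\mathfrak a$ annihilates $H^\bullet(x)$ and $H^\bullet(x,y)$. Thus $J$ annihilates $IH^{j-1}(x)$, which must then be zero. By (K2), the kernel $N$ of $\pi:H^j(x,y)\to H^j(x)$ is therefore isomorphic to $H^{j-1}(x)$.

Suppose $h\in H^j(x,y)$ satisfies $I\pi(h)=0$. Then $Ih$ is a submodule of $N$ annihilated by $J$, so $Ih=0$. It follows that a cocycle $z$ lies in $W^j(x,y)$ if and only if $\pi(z)\in W^j(x)$. In other words,
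$$W^j(x,y)=\{u+e\wedge v:\ u\in W^j(x),\ \partial v=yu\}.$$
Every $u\in W^j(x)$ admits such a $v$, because $y\in I$. For $u=0$, the condition is $v\in Z^{j-1}(x)=W^{j-1}(x)$. This proves (4). Sequence (5) is the quotient of $0\to K^{j-1}(x)\to K^j(x,y)\to K^j(x)\to0$ by (4). ∎

**Proof of Theorem A.** We prove two statements by induction on $j\le s$, for all intermediate $x$ at once.

- $(\mathrm a_j)$ If $j<s$, then $J$ annihilates no nonzero element of $H^j(x)$.
- $(\mathrm b_j)$ $\operatorname{depth}Q^j(x)\ge d-j$.

Both are trivial for $j<0$. Let $0\le j\le s$. By $(\mathrm a_{j-1})$, the Lemma applies to every intermediate $x$.

The Lemma gives $IH^{j-1}(x)=0$, so $B^j(x)\cong Q^{j-1}(x)$. By $(\mathrm b_{j-1})$ and the depth lemma, $K^j(x)/B^j(x)$ has depth at least $d-j$. By (D), the associated primes of its submodule $H^j(x)$ have height at most $j$. If $j<s$, none of them contains $J$. This proves $(\mathrm a_j)$.

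If $(x)=I$, then $(\mathrm b_j)$ is (1). Otherwise choose $y\in I\setminus(x)$. By Noetherian induction on the ideal $(x)$, we may assume that $(\mathrm b_j)$ holds for the sequence $x,y$. Then (5) and $(\mathrm b_{j-1})$ give
$$\operatorname{depth}Q^j(x)\ge\min\{\operatorname{depth}Q^j(x,y),\ \operatorname{depth}Q^{j-1}(x)-1\}\ge d-j.$$
This completes the induction.

Taking $j=s$ and $x=a$ gives $\operatorname{depth}R/J\ge d-s$. Since $\operatorname{ht}J\ge s$, the ring $R/J$ is Cohen–Macaulay and $\operatorname{ht}J=s$. ∎

**Remarks.**

1. The ideal $\mathfrak a$ cannot be generated by $s'<s$ elements. Otherwise the same proof would give $\operatorname{depth}R/J\ge d-s'$, contradicting $\operatorname{ht}J\ge s$.
2. Under sliding depth, (1) follows directly from (3) with $k=0$, and the proof never uses $g\ge1$. So the answer to the Huneke–Ulrich question is also affirmative for ideals of height zero.

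## 3. Proof of Theorem B

Splicing the sequences (4) gives a resolution of $R/J$. We then check that it is the complex of [H].

### 3.1. The resolution

For $0\le k\le r$, let $x^{(k)}$ be the sequence $a_1,\dots,a_s,f_1,\dots,f_k$. Let $\epsilon_1,\dots,\epsilon_s,e_1,\dots,e_k$ be the corresponding basis of $K^1(x^{(k)})$. Multiplication by $e_l$ anticommutes with $\partial$, so it maps $W^j$ to $W^{j+1}$. Define a complex $E^{(k)}$ by
$$E^{(k)}_i=\bigoplus_{\alpha\in\mathbb N^k,\ |\alpha|=i}W^{s-i}(x^{(k)})\,T^{-\alpha},\qquad\text{with differential }\sum_{l\le k}T_l\,e_l\wedge .$$
Here a monomial with a positive exponent is read as zero.

Let $k\ge1$ and $j\le s$. By the statements $(\mathrm a_i)$ for $i<s$, the sequences (4) are exact, and they splice to an exact sequence
$$\cdots\xrightarrow{e_k\wedge}W^{j-1}(x^{(k)})\xrightarrow{e_k\wedge}W^j(x^{(k)})\xrightarrow{\ \pi\ }W^j(x^{(k-1)})\to0.$$
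View $E^{(k)}$ as a double complex, with bidegree $(\alpha_1+\dots+\alpha_{k-1},\ \alpha_k)$. Its columns are direct sums of these resolutions, and they resolve the terms of $E^{(k-1)}$. Hence the chain map $E^{(k)}\to E^{(k-1)}$ that applies $\pi$ when $\alpha_k=0$, and is zero when $\alpha_k>0$, is a quasi-isomorphism.

Now $E^{(0)}$ is $W^s(a)=J$, placed in degree zero. So $E=E^{(r)}$ gives an exact sequence
$$\cdots\to E_1\to E_0=Z^s(a,f)\xrightarrow{\ \rho\ }R\to R/J\to0,\tag{6}$$
where $\rho(z)$ is the coefficient of $\epsilon_1\wedge\dots\wedge\epsilon_s$ in $z$.

### 3.2. Identification with $\mathcal C_\bullet$

We recall the definition. Put $S=R[T_1,\dots,T_r]$ and $\mathfrak t=(T_1,\dots,T_r)$. Write $a_i=\sum_lc_{il}f_l$, and put $\gamma_i=\sum_lc_{il}T_l$. Let $\mathcal Z$ be the complex with terms $Z_i(f)\otimes_RS(-i)$ and the Koszul differential of $T_1,\dots,T_r$. Let $D=\mathcal Z\otimes_SK_\bullet(\gamma;S)$, and let $\check C$ be the Čech complex on $T_1,\dots,T_r$.

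The terms of $D$ are sums of modules $M\otimes_RS(-n)$, so their only local cohomology at $\mathfrak t$ is $H^r_{\mathfrak t}$. Thus $\check C\otimes D$ is quasi-isomorphic to $H^r_{\mathfrak t}(D)$, shifted by $r$. The projection $\check C\otimes D\to D$ then induces
$$\tau:H^r_{\mathfrak t}(D_r)_0\longrightarrow H_0(D)_0=R.$$
The complex $\mathcal C_\bullet$ is $H^r_{\mathfrak t}(D)_0$, augmented by $\tau$.

In [H], the last terms of $\mathcal Z$ are first replaced by free resolutions. This gives a quasi-isomorphism $D'\to D$, where the terms of $D'$ have the same form as those of $D$. It remains a quasi-isomorphism after tensoring with $\check C$, hence after applying $H^r_{\mathfrak t}$, and it is compatible with $\tau$. We may therefore work with $D$.

*The terms and differentials.* Put $e'_l=e_l+\sum_ic_{il}\epsilon_i$. The differential of $K^\bullet(a,f)$ is multiplication by $\sum f_le'_l$. In the basis $e',\epsilon$ we thus have
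$$Z^\bullet(a,f)=Z^\bullet(f)\otimes\textstyle\bigwedge(\epsilon_1,\dots,\epsilon_s),\qquad \sum T_le_l=\sum T_le'_l-\sum\gamma_i\epsilon_i .$$
Koszul self-duality therefore identifies $D$ with the complex that has terms $D_n=Z^{r+s-n}(a,f)\otimes_RS(-n)$ and differential $\sum T_le_l\wedge$. The module $H^r_{\mathfrak t}(S)$ has the $R$-basis $T^{-\alpha}/(T_1\cdots T_r)$, $\alpha\in\mathbb N^r$. Hence $H^r_{\mathfrak t}(D_{r+\bullet})_0\cong E_\bullet$.

*The augmentation.* Write the Čech differential as multiplication by $\theta_1+\dots+\theta_r$, where the $\theta_l$ are further exterior variables. Put $\xi_l=e_l+\theta_l/T_l$. The differential of $\check C\otimes D$ is multiplication by $\sum T_l\xi_l$, so $\xi_1\cdots\xi_rz$ is a cycle for each $z\in Z^s(a,f)$. Its component of Čech degree $r$ represents $z/(T_1\cdots T_r)$. Its component of Čech degree $0$ is $e_1\cdots e_rz$, which is $\pm\rho(z)$ in $K^{r+s}(a,f)=R$.

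Thus $\tau=\pm\rho$, and Theorem B follows from (6). ∎

## 4. Proof of Theorem C

For a graded module $M$, let $\operatorname{end}M$ and $\operatorname{indeg}M$ be the supremum and infimum of $\{n:M_n\ne0\}$. Put
$$\operatorname{reg}M=\max_i\{\operatorname{end}H^i_{R_+}(M)+i\},\qquad\operatorname{reg}_{\mathfrak m}M=\max_i\{\operatorname{end}H^i_{\mathfrak m}(M)+i\}.$$

### 4.1. Degrees in the sequence (5)

Grade $K^\bullet(x)$ by $\deg e_i=-\deg x_i$. The first term of (5) becomes $Q^{j-1}(x)(\deg y)$. By Remark 1 the $a_i$ are minimal generators, so $Q^s(a)=(R/J)(\sigma(\mathfrak a))$.

Put $b=\operatorname{end}H^d_{\mathfrak m}(R)$ and $\delta=\operatorname{indeg}(I/\mathfrak a)$. We claim that, for every intermediate $x$,
$$\operatorname{end}H^{d-j}_{\mathfrak m}(Q^j(x))\le b-(j-g+1)\delta\qquad(g-1\le j\le s).\tag{7}$$
As before, we use induction on $j$ and Noetherian induction on $(x)$.

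Let $j=g-1$. The ideal $(x)\supseteq IJ$ has height at least $g$, so by (K1) the sequence
$$0\to R=K^0\to\dots\to K^{g-1}\to Q^{g-1}(x)\to0$$
is exact. As $R$ is Cohen–Macaulay, the connecting maps embed $H^{d-g+1}_{\mathfrak m}(Q^{g-1}(x))$ in $H^d_{\mathfrak m}(R)$. This gives (7).

Let $j\ge g$. If $(x)=I$, then (1), (2), and (3) with $k=1$ give $\operatorname{depth}Q^j(x)>d-j$, so the module in (7) is zero. Otherwise choose a homogeneous $y\in I\setminus(x)$. Since $y\notin\mathfrak a$, we have $\deg y\ge\delta$. Now (7) follows by induction from the exact sequence
$$H^{d-j}_{\mathfrak m}(Q^j(x,y))\to H^{d-j}_{\mathfrak m}(Q^j(x))\to H^{d-j+1}_{\mathfrak m}(Q^{j-1}(x))(\deg y).$$

Both $R$ and $R/J$ are Cohen–Macaulay, so (7) for $j=s$ and $x=a$ reads
$$\operatorname{reg}_{\mathfrak m}(R/J)\le\operatorname{reg}_{\mathfrak m}R+\sigma(\mathfrak a)-(s-g+1)\delta-s.\tag{8}$$
If $R_0$ is Artinian, this is Theorem C.

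### 4.2. General $R_0$

Let $c=\dim R_0$. It remains to show that every finitely generated graded module $M$ satisfies
$$\operatorname{reg}M\le\operatorname{reg}_{\mathfrak m}M\le\operatorname{reg}M+c.\tag{9}$$
This is [H, Proposition 3.4]; here is a direct proof.

Fix $n$, and let $X$ be the degree $n$ part of the Čech complex of $M$ on homogeneous generators of $R_+$. Its cohomology modules $H^i_{R_+}(M)_n$ are finitely generated over $R_0$ [BS, 15.1.5]. Let $t=t_1,\dots,t_c$ be a system of parameters of $R_0$, and put $Y=X\otimes_{R_0}\check C(t)$. Then $H^i(Y)=H^i_{\mathfrak m}(M)_n$.

Write $\sup$ for the largest degree of nonzero cohomology. Since $\check C(t)$ consists of flat modules in degrees $0,\dots,c$, we have $\sup Y\le\sup X+c$.

Let $L$ be the Koszul complex on $t$, placed in degrees $-c,\dots,0$. It becomes contractible when any $t_i$ is inverted, so $Y\otimes L\to X\otimes L$ is a quasi-isomorphism. Therefore
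$$\sup X=\sup(X\otimes L)=\sup(Y\otimes L)\le\sup Y,$$
where the first equality is Nakayama's lemma applied to the top cohomology of $X$.

Adding $n$ to $\sup X\le\sup Y\le\sup X+c$ and maximizing over $n$ gives (9). Theorem C follows from (8) and (9). ∎
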